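\documentclass[onecolumn,prd,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Cosmological Term and the Positivity of Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the presence of a positive cosmological term the Hamiltonian is a de Sitter generator, and it is not bounded from below. We determine what replaces the positivity of energy for quantum states localized in a causal diamond. The ten de Sitter charges of such a state, together with its entropy relative to the vacuum, lie in an explicit convex cone, defined by the boosts of the static patches that contain the diamond. The main result is the converse: there is a free theory whose localized states fill this cone densely, so that no further universal inequality among these quantities exists. In consequence, a de Sitter generator is bounded below on the localized states of every theory if and only if it is a nonnegative combination of those boosts. It is not enough that its Killing field be timelike throughout the diamond. The optimal Bekenstein-type bound follows as well, with its exact dependence on the cosmological constant, momentum, centre of energy and angular momentum.
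\end{abstract}

\maketitle

\renewcommand{\thesection}{\arabic{section}}
\section{Introduction}

The accelerated expansion of the universe \cite{obs} points to a positive cosmological constant $\Lambda$. Empty spacetime is then the hyperboloid
\be
\xi\cdot\xi\equiv\eta_{AB}\,\xi^A\xi^B=-L^2,\qquad \Lambda=3/L^2,
\ee
in a five-dimensional space with metric $\eta_{AB}=(+1,-1,-1,-1,-1)$, and the kinematic group is the identity component $G$ of $SO(4,1)$. Aldrovandi, Beltr\'an Almeida and Pereira \cite{abp} argued that this must alter Hamiltonian, quantum and statistical mechanics. In stereographic coordinates the Hamiltonian mixes the ordinary and the conformal momentum,
\be
H=p_0-(2L)^{-2}\,k_0 .
\label{ham}
\ee
Their discussion was qualitative. It left open a question of principle, the lower bound of the quantum Hamiltonian, with the suggestion that localizability \cite{pw} might settle it. The difficulty is that a rotation by $\pi$ in the $(\xi^1,\xi^4)$ plane turns $H$ into $-H$.

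Part of the answer is known. The vacuum is thermal in each static patch, and negative energies are exponentially damped in states localized there \cite{bem,bb}. Thermal states are passive \cite{pusz}, so unitary operations inside the patch produce a nonnegative mean energy. For coherent states of a free field this energy has been identified with a relative entropy \cite{fmp}, and the modular Hamiltonian of smaller diamonds is known for conformal fields \cite{frob}. In Minkowski spacetime, Longo \cite{longo} proved that every state localized in a region of width $2R$ satisfies $S\le 2\pi RE$, with $S$ the entropy relative to the vacuum. This was extended to approximately localized states \cite{hl} and to wave packets \cite{hlm}. It is a rigorous relative of the Bekenstein bound \cite{bek}, for which rotating \cite{hod} and de Sitter \cite{bousso} versions have been proposed on thermodynamic grounds.

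These results give particular inequalities. Our purpose is to find \emph{all} the universal inequalities among the ten de Sitter charges and the relative entropy of a state localized in a diamond. Each static patch containing the diamond supplies one of them, by a short argument of the kind used in Refs.~\cite{longo,hlm}. The main work, which to our knowledge is new, is to prove that there are no others.

We put $\hbar=c=1$, and $L=1$ until Sec.~\ref{sec:cons}.

\section{Diamonds and Wedges}

Let $e_0,\dots,e_4$ be the ambient basis. The Lie algebra $\mathfrak g$ of $G$ is spanned by the maps $(x\wedge y)\,\xi=x\,(y\cdot\xi)-y\,(x\cdot\xi)$. Two distinct future null directions $n,n'$ determine a static patch, or \emph{wedge}, together with its future-directed boost:
\be
W=\{\xi:\ \xi\cdot n<0<\xi\cdot n'\},\qquad k_W=\frac{n\wedge n'}{n\cdot n'} .
\ee
Exchanging $n$ and $n'$ gives the causal complement $W'$. The wedge $W_0=\{\xi^4>|\xi^0|\}$ has boost $e_4\wedge e_0$, whose generator is (\ref{ham}) in stereographic coordinates centred at $e_4$. The group $G$ is transitive on wedges, and the stabilizer $SO_0(1,1)\times SO(3)$ of $W_0$ is connected.

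Let $\cO$ be the open causal diamond with tips $\pm e_0\sinh T+e_4\cosh T$, where $0<T<\infty$, and put
\be
a=\tanh T,\qquad b=\sqrt{1-a^2}.
\ee
Thus $a$ is the areal radius of the edge of $\cO$. Normalize $n^0=n'^0=1$. A wedge contains $\cO$ when $\xi\cdot n\le0$ at the future tip and $\xi\cdot n'\ge0$ at the past tip, that is, when
\be
n^4\ge a,\qquad n'^4\le -a .
\label{caps}
\ee
These wedges form a compact connected family. We call a wedge \emph{tangent} if both conditions are equalities, so that
\be
n=e_0+a\,e_4+b\,\mathbf u,\qquad n'=e_0-a\,e_4+b\,\mathbf u',
\label{tangent}
\ee
with $\mathbf u,\mathbf u'$ unit vectors in the span of $e_1,e_2,e_3$.

Every $k_W$ with $W\supset\cO$ is a convex combination of tangent boosts. In fact, the segment from $n$ to $n'$ meets the hyperplane $x^4=a$ at a causal vector $(1-\lambda)n+\lambda n'$ with $\lambda<1$. This vector is a convex combination $\sum_jc_jn_j$ of null vectors with $n_j^0=1$ and $n_j^4=a$. Hence
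\[
(1-\lambda)\,n\wedge n'=\sum_jc_j\,n_j\wedge n',\qquad (1-\lambda)\,n\cdot n'=\sum_jc_j\,n_j\cdot n',
\]
and $k_W$ is a convex combination of the boosts of the pairs $(n_j,n')$. The same step is then applied to $n'$.

\section{Localized States}

\subsection{Framework}

By a \emph{theory} we mean von Neumann algebras $\cA(W)$, a unitary representation $U(e^{sX})=e^{is\hat X}$ of $G$ with $U(g)\cA(W)U(g)^{-1}=\cA(gW)$, and an invariant unit vector $\Omega$. This vector is cyclic and separating for each $\cA(W)$, with modular operator $\Delta_W$, and
\be
\cA(W')=\cA(W)',\qquad \Delta_W=e^{-2\pi\hat k_W}.
\label{axioms}
\ee
These properties hold for every local, covariant, weakly additive net whose vacuum is thermal for geodesic observers \cite{bb}. No field equation or stress tensor is assumed. The algebra of the diamond is
\be
\cA(\cO)=\bigcap_{W\supset\cO}\cA(W).
\ee

As in Ref.~\cite{longo}, a unit vector $\Psi$ is \emph{localized in} $\cO$ if it gives the same expectation values as $\Omega$ on $\cA(\cO)'$, which is the algebra generated by the wedges spacelike to $\cO$. We consider vectors in the domain of all generators. Their charges form the linear functional
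\be
Q(X)=\langle\Psi,\hat X\Psi\rangle,\qquad X\in\mathfrak g .
\ee
Its components are the energy, momentum, centre-of-energy charge and angular momentum,
\be
E=Q(e_4\wedge e_0),\quad P_i=Q(e_i\wedge e_4),\quad N_i=Q(e_i\wedge e_0),\quad J_3=Q(e_2\wedge e_1)\ \text{and cyclic}.
\ee
We denote by $S$ the Araki relative entropy of $\Psi$ with respect to $\Omega$ on $\cA(\cO)$. Relative entropy is nonnegative, does not decrease when the algebra is enlarged, and is additive on product states \cite{op}. We shall also use the following identity \cite{longo}. If $\Omega$ is cyclic and separating for a von Neumann algebra $\mathcal M$, with modular operator $\Delta$, and $V\in\mathcal M$ is an isometry, then
\be
S_{\mathcal M}(V\Omega\,\|\,\Omega)=-\langle V\Omega,\ln\Delta\;V\Omega\rangle .
\label{relent}
\ee

\subsection{The Cone of Charges}

For any linear functional $Q$ on $\mathfrak g$, define
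\be
\kappa(Q)=\min_{W\supset\cO}Q(k_W),\qquad \cC=\{(Q,S):\ 0\le S\le2\pi\kappa(Q)\}.
\ee
The function $\kappa$ is continuous, concave and positively homogeneous, so $\cC$ is a closed convex cone in $\R^{11}$. Tangent wedges suffice in the minimum. By (\ref{tangent}), therefore, $(Q,S)\in\cC$ means that $S\ge0$ and that, for all unit vectors $\mathbf u,\mathbf u'$,
\be
\frac{S}{2\pi}\,\big(1+a^2-b^2\,\mathbf u\cdot\mathbf u'\big)\le 2aE+b\,\mathbf N\cdot(\mathbf u-\mathbf u')-ab\,\mathbf P\cdot(\mathbf u+\mathbf u')-b^2\,\mathbf J\cdot(\mathbf u\times\mathbf u').
\label{master}
\ee
Products of boldface vectors are Euclidean.

\medskip
\noindent\textbf{Theorem.} \emph{(i) In every theory, every state localized in $\cO$ has $(Q,S)\in\cC$. (ii) There is a free theory, independent of $\cO$, in which the pairs $(Q,S)$ of states localized in $\cO$ are dense in $\cC$.}
\medskip

To prove (i), note that $\Omega$ is cyclic for $\cA(\cO)'$. The rule $Vx\Omega=x\Psi$, for $x\in\cA(\cO)'$, thus defines an isometry $V\in\cA(\cO)$ with $\Psi=V\Omega$. For each $W\supset\cO$, monotonicity and Eqs.~(\ref{axioms}) and (\ref{relent}) give
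\be
0\le S\le S_{\cA(W)}(\Psi\,\|\,\Omega)=2\pi\,Q(k_W).
\ee

The next two sections prove (ii). The obstacle is that the modular operator of a diamond is in general not geometric. We embed $\mathfrak g$ in $\mathfrak{sp}(16,\R)$, where wedges become intervals of symmetric matrices. For given charges we find a single interval which lies inside all the wedges containing $\cO$, and whose own boost charge is arbitrarily close to $\kappa(Q)$. States localized in that interval can be written down explicitly.

\section{Kinematic Group in Spinor Variables}

Oscillator realizations of the de Sitter group are familiar from spinor descriptions of massive particles \cite{bjmm}. Symmetric matrices ordered by positivity have been used as a generalized spacetime in higher-spin theory \cite{vas}. We draw on both ideas.

\subsection{Generators}

Identify $\R^8$ with pairs of quaternions $(\alpha,\beta)$. Let $\Gamma_1,\dots,\Gamma_5$ be the five maps
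\[
(\alpha,\beta)\mapsto(c\beta,\bar c\alpha)\quad(c=1,i,j,k),\qquad (\alpha,\beta)\mapsto(\alpha,-\beta).
\]
They are real symmetric matrices which anticommute and square to one. Consequently $x_0+\sum_ix_i\Gamma_i$ has eigenvalues $x_0\pm(\sum_ix_i^2)^{1/2}$, each four times. For a symmetric matrix $A$ write $A[q]=q^{\sf T}Aq$. Since $4|\alpha|^2|\beta|^2+(|\alpha|^2-|\beta|^2)^2=(|\alpha|^2+|\beta|^2)^2$, we have the Hopf identity
\be
\sum_{i=1}^5\Gamma_i[q]^2=|q|^4 .
\label{hopf}
\ee

Consider the phase space $\R^{16}$, with points $v=(q,p)$ and symplectic form $\omega(v,v')=q^{\sf T}p'-p^{\sf T}q'$. An element $X\in\mathfrak{sp}(16,\R)$ has the quadratic Hamiltonian $h_X(v)=\frac12\,\omega(v,Xv)$, and $Xv=(-\partial_ph_X,\partial_qh_X)$. For an ambient vector $x$ put
\be
\gamma(x)=\begin{pmatrix}-x^4&x_-\\ -x_+&x^4\end{pmatrix},\qquad x_\pm=x^0\pm\sum_{i=1}^3x^i\,\Gamma_i .
\ee
Then $\gamma(x)^2=-x\cdot x$. Moreover $\omega(v,\gamma(x)v')$ is symmetric in $v,v'$, so that $\gamma(x)\in\mathfrak{sp}(16,\R)$. The spinor representation
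\be
\sigma(x\wedge y)=-\tfrac14\,[\gamma(x),\gamma(y)]
\ee
therefore embeds $\mathfrak g$ in $\mathfrak{sp}(16,\R)$.

Given symmetric $8\times8$ matrices $A<B$, let $X_{A,B}$ be equal to $+\frac12$ on the Lagrangian subspace $\{p=Bq\}$ and to $-\frac12$ on $\{p=Aq\}$. Decomposing $v$ along these subspaces gives its Hamiltonian,
\be
h_{A,B}(v)=\tfrac12\,(p-Aq)^{\sf T}(B-A)^{-1}(Bq-p).
\ee
It has the variational form
\be
2h_{A,B}(v)=\min_{w\in\R^8}\big\{B[q_+]-A[q_-]-2p^{\sf T}w\big\},\qquad q_\pm=\tfrac12q\pm w .
\label{var}
\ee
Indeed, the expression in braces is strictly convex in $w$. It is stationary when $Bq_++Aq_-=p$, where it equals $q_-^{\sf T}(B-A)q_+=2h_{A,B}(v)$.

The Clifford relations show that $\sigma(k_W)$ equals $+\frac12$ on $\ker\gamma(n)$ and $-\frac12$ on $\ker\gamma(n')$. For $n^4\ne0$ one has $\ker\gamma(n)=\{p=n_+q/n^4\}$. By (\ref{caps}), the wedges containing $\cO$ thus correspond to the pairs $Y=n_+/n^4$ and $Y'=-n'_+/n'^4$ in the set
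\be
\cY=\Big\{y_0+\sum_{i=1}^3y_i\Gamma_i:\ y_0^2-|\mathbf y|^2=1,\ 1\le y_0\le t\Big\},\qquad t=\frac1a,
\ee
and
\be
\sigma(k_W)=X_{-Y',Y}.
\label{wedgeint}
\ee
The wedge $W_0$ has $Y=Y'=1$.

\subsection{Charges}

Each phase-space point defines the classical charges $Q_v(X)=h_{\sigma(X)}(v)$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Every linear functional $Q$ on $\mathfrak g$ equals $Q_v$ for some $v\in\R^{16}$.}
\medskip

\noindent\emph{Proof.} Since $\omega(v,v')=v^{\sf T}\gamma(e_0)v'$, we have $Q_v(X)=v^{\sf T}m(X)v$ with $m(X)=\frac12\gamma(e_0)\sigma(X)$. The map $m$ is injective. Its values are symmetric matrices, of odd degree in the $\gamma(e_A)$.

Four of the $\gamma(e_A)$ square to $+1$ and one to $-1$, so the real algebra they generate is that of complex $4\times4$ matrices. It is closed under transposition. Hence $\R^{16}$ is an orthogonal sum of two copies of the module $\mathbb C^4$, on which transposition becomes Hermitian conjugation. With traces taken on $\mathbb C^4$, there is a unique $R\in m(\mathfrak g)$ such that $Q(X)=\tr\,[R\,m(X)]$. Let $R=R_+-R_-$ be its decomposition into positive and negative parts.

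The orthogonal involution $(q,p)\mapsto(\Gamma_4p,\Gamma_4q)$ anticommutes with all the $\gamma(e_A)$. Conjugation by it reverses the sign of every $m(X)$, and so exchanges $R_+$ and $R_-$. It follows that $Q(X)=2\,\tr\,[R_+m(X)]$, and that $R_+$ has rank at most two on $\mathbb C^4$. Write $2R_+=z_1z_1^\dagger+z_2z_2^\dagger$, and take $v=(z_1,z_2)\in\mathbb C^4\oplus\mathbb C^4$. \hfill$\square$

\subsection{An Interval Inside All Wedges}

The matrices $\Gamma_4$ and $\Gamma_5$ do not appear in $\cY$. They provide the freedom needed in the following lemma, which is the central step.

\medskip
\noindent\textbf{Lemma 2.} \emph{For every $v\in\R^{16}$ and $\epsilon>0$ there are symmetric matrices $A<B$ such that}
\be
-Y'\le A<B\le Y\quad\text{for all }Y,Y'\in\cY,\qquad h_{A,B}(v)\ge\kappa(Q_v)-\epsilon .
\ee

\noindent\emph{Proof.} Put $\rho=b/a$, so that $t^2-\rho^2=1$. For $\zeta$ in the closed unit disc of $\R^2$ define
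\be
Z(\zeta)=z(\zeta)+\zeta_1\Gamma_4+\zeta_2\Gamma_5,\qquad z(\zeta)=t-\sqrt{\rho^2+|\zeta|^2}.
\ee
The function $z$ is concave, satisfies $0\le z<1$, and vanishes only for $|\zeta|=1$. For $Y\in\cY$ we have $y_0>z$ and
\[
(y_0-z)^2-|\mathbf y|^2-|\zeta|^2=2z\,(t-y_0)\ge0,
\]
so that $Z(\zeta)\le Y$. We shall take $B=Z(\zeta)$ and $A=-Z(\zeta')$. With $\theta=(\zeta,\zeta')$, set
\[
F_\theta(w)=Z(\zeta)[q_+]+Z(\zeta')[q_-]-2p^{\sf T}w,\qquad \varphi(\theta)=\inf_wF_\theta(w).
\]
Both functions are concave in $\theta$. The part of $F_\theta$ quadratic in $w$ has the matrix $M_\theta=Z(\zeta)+Z(\zeta')$, and $M_0=2(t-\rho)>0$. Being upper semicontinuous, $\varphi$ attains a finite maximum $\varphi_*$. We claim that
\be
\varphi_*\ge2\kappa(Q_v).
\label{claim}
\ee

\emph{A saddle point.} The average of $F_\theta$ over a probability distribution with mean $w$ and covariance matrix $\Sigma\ge0$ is
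\[
\bar F_\theta(w,\Sigma)=F_\theta(w)+\tr\,(M_\theta\Sigma).
\]
It is affine in the moments $(w,ww^{\sf T}+\Sigma)$, which range over a closed convex set, and its infimum over them is $\varphi(\theta)$. The minimax theorem \cite{sion} allows the two extrema of a continuous concave-convex function to be exchanged when one of the two convex domains is compact. Thus $\varphi_*=\inf\max_\theta\bar F_\theta$. This infimum is attained, because $\max_\theta\bar F_\theta\ge\bar F_0$ and $M_0>0$. There is therefore a saddle point $(\theta,w,\Sigma)$. At this point $M_\theta\ge0$, the vector $w$ minimizes $F_\theta$ with value $\varphi_*$, the range of $\Sigma$ lies in $\ker M_\theta$, and $\theta$ maximizes $\bar F_\theta(w,\Sigma)$.

By (\ref{var}) and (\ref{wedgeint}), the claim follows if we find a minimizer of $F_\theta$ and matrices $Y,Y'\in\cY$ for which
\be
Z(\zeta)[q_+]=Y[q_+],\qquad Z(\zeta')[q_-]=Y'[q_-].
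\label{touch}
\ee

\emph{Boundary case.} Suppose, say, that $|\zeta|=1$. Then $M_\theta\ge0$ reads $z(\zeta')\ge|\zeta+\zeta'|$, which implies $z(\zeta')\ge1-|\zeta'|$. On the other hand
\[
z(\zeta')=\frac{1-|\zeta'|^2}{t+\sqrt{\rho^2+|\zeta'|^2}}<1-|\zeta'|\qquad\text{if }|\zeta'|<1 .
\]
Hence $|\zeta'|=1$, $\zeta'=-\zeta$ and $M_\theta=0$. The function $F_\theta$ is affine and bounded below, so every $w$ minimizes it. Choose $w=\frac12Z(\zeta)q$. Since $Z(\zeta)^2=1$, we get $Z(\zeta)q_\pm=\pm q_\pm$, and (\ref{touch}) holds with $Y=Y'=1$.

\emph{Interior case.} Suppose that $|\zeta|,|\zeta'|<1$, and let $\mathcal G(w)=\nabla_\theta F_\theta(w)\in\R^4$. Maximality in $\theta$ gives
\be
\mathcal G(w)+\nabla_\theta\tr\,(M_\theta\Sigma)=0 .
\label{stat}
\ee
We first show that $\mathcal G$ vanishes at some minimizer of $F_\theta$. If $M_\theta>0$, then $\Sigma=0$ and there is nothing to prove. Otherwise we move along the kernel, a device familiar in quadratic optimization \cite{pt}. Since $z>0$ in the open disc, $M_\theta$ is a positive multiple of $1+\sum_i\nu_i\Gamma_i$ with $\sum_i\nu_i^2=1$, and its kernel has dimension four. For $k$ in this kernel $\sum_i\nu_i\Gamma_i[k]=-|k|^2$, and (\ref{hopf}) forces $\Gamma_i[k]=-\nu_i|k|^2$. Consequently $\nabla_\theta M_\theta[k]=|k|^2c$ for a fixed vector $c\in\R^4$. Using (\ref{stat}),
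\[
\mathcal G(w+k)=\ell(k)+\big(|k|^2-\tr\,\Sigma\big)\,c,\qquad k\in\ker M_\theta,
\]
with $\ell$ linear. If $c=0$, take $k=0$. If $c\neq0$, the requirement $\ell(k)\in\R c$ amounts to three linear conditions on a four-dimensional space. There is then a unit vector $k_0\in\ker M_\theta$ with $\ell(k_0)=\mu c$. Take $k=xk_0$, where $x$ is a root of $x^2+\mu x=\tr\,\Sigma$; it is real because $\tr\,\Sigma\ge0$. In both cases $w+k$ is a minimizer at which $\mathcal G=0$.

At this minimizer put $m_i=\Gamma_i[q_+]$ and $d=\sqrt{\rho^2+|\zeta|^2}$. The vanishing of the $\zeta$-gradient says that $(m_4,m_5)=|q_+|^2\zeta/d$. By (\ref{hopf}), the vector $\mathbf m=(m_1,m_2,m_3)$ then has length $|q_+|^2\rho/d$. Therefore
\[
Z(\zeta)[q_+]=(t-\rho^2/d)\,|q_+|^2=t\,|q_+|^2-\rho\,|\mathbf m| .
\]
This equals $Y[q_+]$ for $y_0=t$ and $\mathbf y=-\rho\,\mathbf m/|\mathbf m|$, or for any $Y$ if $q_+=0$. The same argument applies to $q_-$. This proves (\ref{touch}), and hence (\ref{claim}).

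Finally, replace $\theta$ by $(1-\delta)\theta$ with $0<\delta<1$. Concavity gives $M_{(1-\delta)\theta}\ge\delta M_0>0$, so the corresponding matrices satisfy $A<B$. It also gives $2h_{A,B}(v)=\varphi((1-\delta)\theta)\ge(1-\delta)\varphi_*+\delta\varphi(0)$. It remains only to take $\delta$ small. \hfill$\square$

\section{Quantization}

\subsection{Local Subspaces}

The Weyl-ordered operators $\hat h$ of the quadratic Hamiltonians generate the metaplectic group, a double cover of $Sp(16,\R)$ acting on $L^2(\R^8)$ \cite{folland}. It preserves the Schwartz functions and the subspace $\mathfrak h$ of even functions. We use the same letter $g$ for a metaplectic operator and for its symplectic map, so that $g^{-1}\hat hg$ quantizes $h\circ g$, and $e^{i\hat h_X}$ corresponds to $e^X$.

Through $\sigma$, the simply connected cover of $G$ acts on $L^2(\R^8)$. The rotations generated by $e_1\wedge e_2$ act by the point transformations $q\mapsto e^{-\phi\Gamma_1\Gamma_2/2}q$, so a full turn is $q\mapsto-q$. We thus obtain a unitary representation $U_1$ of $G$ itself on $\mathfrak h$. This will be the one-particle space.

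Localization is defined by the modular method of Brunetti, Guido and Longo \cite{bgl}. Let $X_*(q,p)=\frac12(-q,p)$. Its Hamiltonian is $\frac12q^{\sf T}p$, and its quantization $D$ generates dilations:
\be
(e^{isD}\psi)(q)=e^{2s}\,\psi(e^{s/2}q).
\ee
With $C$ the complex conjugation, $Ce^{-\pi D}$ is an antilinear involution on its domain. Its fixed vectors form a standard real subspace $\cK_*\subset\mathfrak h$, with modular operator $\Delta=e^{-2\pi D}$ and modular conjugation $C$. We need two facts about it.

The first comes from Theorem 3.2 of Ref.~\cite{bgl}. Suppose that a unitary group $V(x)=e^{ixK}$ satisfies $\Delta^{is}V(x)\Delta^{-is}=V(e^{\mp2\pi s}x)$ and $CV(x)C=V(-x)$. If $\pm K\ge0$, then $V(x)\cK_*\subset\cK_*$ for $x\ge0$. Taking $K=\frac12A[q]$ with the upper sign and $K=-\frac12A[\hat p]$ with the lower one gives
\be
e^{iA[q]/2}\,\cK_*\subset\cK_*,\qquad e^{-iA[\hat p]/2}\,\cK_*\subset\cK_*\qquad\text{for }A\ge0 .
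\label{borchers}
\ee

The second is a \emph{continuity principle}: if $g_s$ and $g'_s$ are continuous metaplectic paths with $g_0=g_0'$ and $g_sX_*g_s^{-1}=g'_sX_*g_s'^{-1}$, then $g_s\cK_*=g'_s\cK_*$. Indeed, $g_s^{-1}g'_s$ stays in the identity component of the centralizer of $X_*$. That component is generated by Hamiltonians bilinear in $q$ and $p$. It acts by real point transformations, which commute with $C$ and $D$.

For $A<B$ define
\be
g_{A,B}=e^{iA[q]/2}\;e^{-i(B-A)^{-1}[\hat p]/2},\qquad \cK(A,B)=g_{A,B}\,\cK_* .
\ee
The map $g_{A,B}$ sends $\{p=0\}$ to $\{p=Aq\}$ and $\{q=0\}$ to $\{p=Bq\}$. It therefore conjugates $X_*$ into $X_{A,B}$, and the modular operator of $\cK(A,B)$ is $\exp(-2\pi\hat h_{A,B})$. These subspaces are nested:
\be
A'\le A<B\le B'\quad\Longrightarrow\quad\cK(A,B)\subset\cK(A',B').
\label{nested}
\ee
For $A'=A$ this is the second inclusion in (\ref{borchers}), because $(B-A)^{-1}\ge(B'-A)^{-1}$. For $B'=B$, the map $g_{A',B}^{-1}\,g_{A,B}$ preserves $\{q=0\}$ and sends $\{p=0\}$ to $\{p=A''q\}$, where
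\[
A''=(A-A')+(A-A')(B-A)^{-1}(A-A')\ge0 .
\]
So does $e^{iA''[q]/2}$. Both operators reduce continuously to the identity as $A'$ is moved to $A$. The continuity principle gives $g_{A',B}^{-1}\,g_{A,B}\,\cK_*=e^{iA''[q]/2}\cK_*$, which lies in $\cK_*$ by (\ref{borchers}). The two cases together prove (\ref{nested}).

Now set
\be
\cK(gW_0)=U_1(g)\,\cK(-1,1),\qquad g\in G .
\ee
This is well defined by the continuity principle, since the stabilizer of $W_0$ is connected and fixes its boost. The modular operator of $\cK(W)$ is $e^{-2\pi\hat k_W}$. A wedge $W\supset\cO$ can be joined to $W_0$ within the family (\ref{caps}), and this path can be lifted to the cover of $G$. Equation (\ref{wedgeint}) and the continuity principle then give
\be
\cK(W)=\cK(-Y',Y).
\label{KW}
\ee

To check duality, let $r_\phi=\exp(\phi\,e_1\wedge e_4)$, so that $r_\pi W_0=W_0'$. The generator $e_1\wedge e_4$ is a sum of eigenvectors of $\mathrm{ad}(e_4\wedge e_0)$ with eigenvalues $\pm1$. After conjugation by $g_{-1,1}^{-1}$ its Hamiltonian thus has the form $A_1[q]+A_2[p]$, whose quantization commutes with $C$. The modular conjugation $C_0=g_{-1,1}Cg_{-1,1}^{-1}$ of $\cK(W_0)$ consequently satisfies $C_0U_1(r_\phi)C_0=U_1(r_{-\phi})$. Hence $\cK(W_0')$ has the modular conjugation $U_1(r_{2\pi})C_0=C_0$, while its modular operator is the inverse of that of $\cK(W_0)$. This says that $\cK(W_0')$ is the symplectic complement of $\cK(W_0)$.

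On the bosonic Fock space over $\mathfrak h$, let $\mathcal R(\cK)$ be the von Neumann algebra generated by the Weyl operators $\exp[a^\dagger(f)-a(f)]$ with $f\in\cK$. For standard $\cK$ the Fock vacuum is cyclic and separating, the modular operator is the second quantization of that of $\cK$, and the commutant is the algebra of the symplectic complement \cite{araki}. Thus $\cA(W)=\mathcal R(\cK(W))$ is a theory in our sense. It has nontrivial local algebras: by (\ref{nested}) and (\ref{KW}), $\cA(\cO)$ contains $\mathcal R(\cK(-Z(0),Z(0)))$, for which the vacuum is cyclic.

\subsection{Wave Packets}

\noindent\textbf{Lemma 3.} \emph{If $h_{A,B}(v)>0$, there are Schwartz functions $f_j\in\cK(A,B)$ such that $\langle f_j,\hat hf_j\rangle\to h(v)$ for every quadratic form $h$.}
\medskip

\noindent\emph{Proof.} By covariance under $g_{A,B}$ it is enough to treat $\cK_*$ and a point $(q_0,p_0)$ with $\beta\equiv q_0^{\sf T}p_0>0$. Choose a real, smooth, even function $\Phi_0$ on $\R^8\setminus\{0\}$, homogeneous of degree zero, such that
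\[
\Phi(q)=\beta\ln|q|+\Phi_0(q)
\]
has $\nabla\Phi(q_0)=p_0$. This is possible because the first term supplies the radial component of $p_0$. Let $\chi_0$ be another function of the same kind, and put
\[
\chi(q)=|q|^{-4}\,\chi_0(q)\exp\Big[-\frac1\delta\ln^2\frac{|q|}{|q_0|}\Big],\qquad \psi_\lambda(q)=\lambda^{-2}\,\big(\chi\,e^{i\lambda\Phi}\big)\big(q/\sqrt\lambda\big),
\]
with $\|\chi\|=1$. The amplitude $\chi$ and its derivatives vanish faster than any power at zero and at infinity, so $\psi_\lambda$ is an even Schwartz function. Rescaling $q$ and differentiating, we find
\be
\lim_{\lambda\to\infty}\lambda^{-1}\langle\psi_\lambda,\hat h\psi_\lambda\rangle=\int|\chi(q)|^2\,h(q,\nabla\Phi(q))\,d^8q .
\label{wkb}
\ee

The dilation $e^{isD}$ merely replaces $\ln|q|$ by $\ln|q|+s/2$ in the two exponentials. The result is an entire vector-valued function of $s$. Putting $s=i\pi$, we see that $e^{-\pi D}\psi_\lambda$ is $e^{-\pi\beta\lambda/2}$ times a function of the same form as $\psi_\lambda$. Its amplitude is independent of $\lambda$ and has the same decay. Since $\beta>0$, the vector $e^{-\pi D}\psi_\lambda$ is exponentially small in every Schwartz seminorm. The vectors
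\[
f=\lambda^{-1/2}\big(\psi_\lambda+Ce^{-\pi D}\psi_\lambda\big)
\]
belong to $\cK_*$, and $\langle f,\hat hf\rangle$ has the limit (\ref{wkb}). Now let $\delta\to0$, and concentrate $\chi_0$ on the directions $\pm q_0$. As $h(q,\nabla\Phi(q))$ is even in $q$, the integral tends to $h(q_0,p_0)$. The space of quadratic forms is finite-dimensional, so a diagonal sequence serves for all $h$. \hfill$\square$

\subsection{Filling the Cone}

We can now prove part (ii) of the theorem. Let $Q$ be a functional with $\kappa(Q)>0$, and let $0<\epsilon<\kappa(Q)$. Take $v$ from Lemma 1, the matrices $A,B$ from Lemma 2, and the functions $f_j$ from Lemma 3. By (\ref{nested}) and (\ref{KW}),
\[
\mathcal R(\cK(A,B))\subset\cA(\cO).
\]
The coherent states $\Psi_j=\exp[a^\dagger(f_j)-a(f_j)]\,\Omega$ are therefore localized in $\cO$. They lie in the domain of all generators, and their charges are
\[
Q_j(X)=\langle f_j,\hat h_{\sigma(X)}f_j\rangle\ \longrightarrow\ Q(X).
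\]
Monotonicity, Eq.~(\ref{relent}) for the algebra $\mathcal R(\cK(A,B))$, and part (i) bound their entropies on both sides:
\be
2\pi\,\langle f_j,\hat h_{A,B}f_j\rangle\le S_j\le2\pi\,\kappa(Q_j).
\ee
The left side tends to $2\pi h_{A,B}(v)\ge2\pi(\kappa(Q)-\epsilon)$, and the right side to $2\pi\kappa(Q)$. As $\epsilon$ is arbitrary, $(Q,2\pi\kappa(Q))$ is a limit of pairs belonging to localized states.

The same is true when $\kappa(Q)=0$. Indeed, the functional with $E=1$ and all other components zero has $\kappa=a>0$, so an arbitrarily small increase of $E$ makes $\kappa$ positive. The whole upper boundary $\{S=2\pi\kappa(Q)\ge0\}$ of $\cC$ is thus reached.

Finally, take any $(Q,S)\in\cC$. It is a convex combination of $(Q,2\pi\kappa(Q))$ and $(Q,0)$. If $J_3$ alone is varied, (\ref{master}) shows that $\kappa\to-\infty$ in both directions. Hence $Q$ is a convex combination of two functionals with $\kappa=0$. By homogeneity, $(Q,S)$ is a sum of three points of the upper boundary. The tensor product of three copies of our theory is again a free theory, and its diamond algebra is the tensor product of the three diamond algebras. Charges and relative entropies add on product states. This theory therefore reaches every point of $\cC$, and the proof is complete. \hfill$\square$

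\section{Exploring the Consequences: Which Hamiltonians Are Positive?}
\label{sec:cons}

The theorem settles the lower-bound question for all de Sitter generators at once.

\medskip
\noindent\textbf{Corollary.} \emph{If $X\in\mathfrak g$ is a nonnegative combination of boosts $k_W$ with $W\supset\cO$, then $\langle\hat X\rangle\ge0$ for all states localized in $\cO$, in every theory. For any other $X$, the mean value $\langle\hat X\rangle$ is unbounded below on the states localized in $\cO$ of the free theory above.}
\medskip

\noindent\emph{Proof.} The first statement follows from part (i). For the second, the boosts form a compact set on which the functional with only $E=1$ is strictly positive. The convex cone they generate is therefore closed. If $X$ lies outside it, there is a separating functional $Q$ with $\kappa(Q)\ge0$ and $Q(X)<0$. By part (ii), every positive multiple of $Q$ is a limit of charges of localized states. \hfill$\square$
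\medskip

The inequalities can be solved in closed form for the components $P,N,J$ of the three vector charges along any one axis. The cone $\cC$ is convex and rotation invariant. Averaging over rotations about the axis shows that its projection onto $(E,P,N,J,S)$ coincides with its section by vanishing transverse components. Put $s=S/2\pi$, and write the axial component of $\mathbf u$ as $x^2-y^2$, with $x,y\ge0$ and $x^2+y^2=1$; do likewise for $\mathbf u'$. After minimization over the relative azimuth, (\ref{master}) becomes
\be
c_1x^2x'^2+c_2y^2y'^2+c_3x^2y'^2+c_4y^2x'^2\ge2b^2\sqrt{J^2+s^2}\;xyx'y',
\ee
where $c_{1,2}=aE-a^2s\mp abP$ and $c_{3,4}=aE-s\pm bN$. The ratios $xx'/yy'$ and $xy'/yx'$ can be chosen independently. The inequality thus holds for all values of the variables exactly when every $c_i\ge0$ and $\sqrt{c_1c_2}+\sqrt{c_3c_4}\ge b^2\sqrt{J^2+s^2}$.

We now restore $L$. With $r$ the areal radius of the diamond, and $E$ and $P$ in energy units,
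\be
a^2=\frac{\Lambda r^2}{3},\qquad b^2=1-\frac{\Lambda r^2}{3}.
\ee
The closure of the set of possible values of $(E,P,N,J,S)$ is then given by $s\ge0$, $rE-a^2s\ge br|P|$, $rE-s\ge b|N|$, and
\be
b^2\sqrt{J^2+s^2}\ \le\ \sqrt{(rE-a^2s)^2-b^2r^2P^2}+\sqrt{(rE-s)^2-b^2N^2}.
\label{axial}
\ee
Each of the following consequences is therefore optimal.

First, the Hamiltonian (\ref{ham}) has nonnegative mean value in localized states, and
\be
0\le S\le2\pi rE .
\ee
This has the form of the flat bound of Ref.~\cite{longo}, with the areal radius in the role of $R$ and with the de Sitter energy. The constant cannot be lowered for any diamond. If the angular momentum is also known, the best bound is obtained from (\ref{axial}) at $P=N=0$:
\be
\Big(rE-\frac{S}{2\pi}\Big)\Big(rE-\frac{\Lambda r^2}{3}\,\frac{S}{2\pi}\Big)\ge\frac14\Big(1-\frac{\Lambda r^2}{3}\Big)^2|\mathbf J|^2 .
\label{rot}
\ee

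Second, the usual spectrum condition $|\mathbf P|\le E$ is replaced by
\be
|\mathbf P|\le\frac{E}{\sqrt{1-\Lambda r^2/3}} .
\ee
The mean de Sitter four-momentum of a localized state can thus be spacelike, by an amount fixed by $\Lambda r^2$.

Third, consider the Hamiltonian $H-\varpi\hat J$ of a frame rotating with angular velocity $\varpi$. By (\ref{rot}), it is bounded below on the localized states of every theory if and only if
\be
|\varpi|\le\frac{1-\Lambda r^2/3}{2r}=\frac{1}{L\sinh(\tau/L)},
\label{thr}
\ee
where $\tau=2LT$ is the proper time between the tips of the diamond. Its Killing field is $\partial_t+\varpi\partial_\phi$ in static coordinates, and is timelike throughout $\cO$ in the larger range
\be
|\varpi|\le\frac{\sqrt{1-\Lambda r^2/3}}{r}=\frac{1}{L\sinh(\tau/2L)} .
\label{cl}
\ee
For classical matter which obeys the dominant energy condition and is confined to the base of $\cO$, the energy $E-\varpi J$ is nonnegative in the whole range (\ref{cl}); this is M{\o}ller's argument \cite{moller}. Between the two thresholds, however, there are strictly localized quantum states with arbitrarily negative $E-\varpi J$. The ratio of the thresholds is $2\cosh(\tau/2L)$, which grows without limit with $\Lambda$.

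Finally, take the limit of large $\Lambda$ at fixed $\tau$, a regime emphasized in Ref.~\cite{abp}. Then $a\to1$ and $b\to0$. At fixed dimensionless charges, (\ref{master}) reduces to $S\le2\pi LE$. The positivity of energy survives, but energy no longer limits any of the other nine charges.

\section{Conclusions}

Localization does restore a lower bound to the de Sitter Hamiltonian, as suggested in Ref.~\cite{abp}, and we have found exactly how far this mechanism reaches. The static patches containing a diamond account for every universal relation among the charges and the relative entropy of the states localized in it. The cosmological term enters these relations through the single combination $\Lambda r^2/3$.

The scope of the result should be kept in mind. Spacetime is a fixed background, and $S$ is an entropy relative to the vacuum rather than a thermodynamic entropy. The theory that fills the cone is a generalized free field, built on a reducible representation with no restriction on its mass and spin content, and the points of the cone are obtained as limits. A particular theory may obey stronger inequalities, but these cannot follow from covariance, locality and the thermal character of the vacuum alone. Our proof uses the four dimensions of spacetime, through the Hopf identity, and the spherical shape of the diamond. Whether wedges also give all the inequalities in higher dimensions, or for other regions, remains open.

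\end{document}
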